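\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H_\omega}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\re}{\operatorname{Re}}

\title{Rigidity of lines through a K\"ahler metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a weak geodesic line in the completed space of K\"ahler metrics is generated by a holomorphic vector field as soon as one of its points is a K\"ahler metric. No regularity is assumed at any other time, nor on the velocity. Thus the folklore conjecture disproved by Darvas and McCleerey holds for every line that meets the space of K\"ahler metrics itself. Along the way we show that every bounded line is induced by a group of automorphisms of an algebra of functions. As applications, we determine the flats through a K\"ahler metric and the lines that satisfy Euclid's fifth postulate.
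\end{abstract}

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$. Up to constants, the K\"ahler metrics in the class of $\omega$ are parametrized by
$$\cH:=\{u\in C^\infty(X)\ |\ \omega_u:=\omega+i\partial\bar\partial u>0\}.$$
Mabuchi, Semmes and Donaldson discovered that $\cH$ is formally a symmetric space of non-positive curvature \cite{Ma,Se,Do}. In a finite dimensional symmetric space all geodesics extend to lines, and one would like to know which geodesics of $\cH$ do. Since geodesics may lose regularity, the question has to be asked in the metric completions $(\mathcal E^p_\omega,d_p)$, $p\geq1$, of \cite{Da15}, the largest of which is $\mathcal E^1_\omega$.

A \emph{weak geodesic line} is a curve $\R\ni t\to u_t\in\mathcal E^1_\omega$ whose restriction to each compact interval is the finite energy geodesic joining its endpoints. The line is \emph{bounded} if each $u_t$ is bounded. In that case the condition says that $u(s,x):=u_{\re s}(x)$ is $\pi^*\omega$-psh and solves
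\begin{equation}\label{eq:HCMA}
(\pi^*\omega+i\partial\bar\partial u)^{n+1}=0\quad\text{on }\CC\times X,
\end{equation}
where $\pi$ is the projection to $X$.

The classical examples come from symmetries. Given $u\in\cH$, a real function $H\in C^\infty(X)$ is a \emph{Killing potential} of $\omega_u$ if the $(1,0)$ vector field $V$ defined by $\iota_V\omega_u=i\bar\partial H$ is holomorphic. If $\Phi_t$ is the flow of $\re V$, then
\begin{equation}\label{eq:standard}
u_t=u+\int_0^tH\circ\Phi_r\,dr,\qquad t\in\R,
\end{equation}
is a geodesic line, and $\omega_{u_t}=\Phi_t^*\omega_u$.

Berndtsson proved that a smooth line with $\omega_{u_t}>0$ for all $t$ is of this form, and he recorded the folklore conjecture that weak lines are also induced by holomorphic vector fields \cite{Bern22}. Darvas and McCleerey \cite{DM} disproved the conjecture by constructing lines on all projective manifolds. Some of their lines are even smooth, but the forms $\omega_{u_t}$ are typically degenerate. This leaves open what happens for weak lines that meet $\cH$.

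\paragraph{Lines through a K\"ahler metric.} Our main result shows that the conjecture is true for all of these.

\begin{theorem}\label{thm:main}
Let $\R\ni t\to u_t\in\mathcal E^1_\omega$ be a weak geodesic line with $u_0\in\cH$. Then $t\to u_t$ is given by \eqref{eq:standard} for a Killing potential $H$ of $\omega_{u_0}$. In particular, $u_t\in\cH$ for all $t\in\R$.
\end{theorem}

So a line is either contained in $\cH$ or disjoint from it. If $X$ has no non-zero holomorphic vector fields, the only lines that meet $\cH$ are $t\to u+ct$. Analytically, the theorem is a Liouville theorem for \eqref{eq:HCMA}: a single smooth non-degenerate slice forces the whole solution to be smooth and non-degenerate, and forces $X$ to carry the symmetry that generates it.

Berndtsson's argument uses the Monge--Amp\`ere foliation of the solution. Such foliations are available for regular solutions \cite{BK} (see \cite{YY} for the $C^2$ case), but there are solutions that are $C^{1,\alpha}$ for all $\alpha<1$ and have no holomorphic discs in the support of their Levi current \cite{Du}. In Theorem \ref{thm:main} the potentials $u_t$, $t\neq0$, are a priori not even continuous, and $\dot u_0$ is only a bounded function.

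Both ends of the line are needed. Many bounded geodesic rays emanate from each K\"ahler potential \cite{RWN14}, and Xiao \cite{Xi} showed that they are not determined by their initial velocity, answering a question from \cite{Da26}. For pairs of opposite rays we obtain the following.

\begin{coro}\label{cor:rays}
Let $u\in\cH$ and $H\in L^\infty(X)$. Then $H$ and $-H$ are both initial velocities of bounded weak geodesic rays emanating from $u$ if and only if $H$ agrees a.e.\ with a Killing potential of $\omega_u$. In that case the two rays are unique.
\end{coro}

\paragraph{The structure of parallel lines.} The proof starts from a result that holds for every bounded line $t\to u_t$, including those of \cite{DM}. We call a bounded line $t\to v_t$ \emph{parallel} to $t\to u_t$ if $\sup_t\|v_t-u_t\|_{L^\infty}<\infty$. This is equivalent to boundedness of $d_p(u_t,v_t)$, by \cite[proof of Theorem 6.1]{DM}. Let $\cP$ be the set of all potentials that lie on such lines, and put
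$$\cD:=\{c(v-w)\ |\ c>0,\ v,w\in\cP\}.$$

\begin{theorem}\label{thm:parallel}
Let $t\to u_t$ be a bounded weak geodesic line.
\begin{itemize}
\item[(i)] The set $\cP$ is convex and stable under maxima, and $\cD$ is an algebra.
\item[(ii)] There is a one-parameter group $T_t$ of order preserving automorphisms of $\cD$ such that the unique parallel line through $v\in\cP$ is $t\to u_t+T_t(v-u_0)$.
\item[(iii)] If $f\in\cD$ and $\beta>0$, then the bounded $\omega$-psh solution of $\omega_\vp^n=e^{\beta(\vp-u_0-f)}\omega_{u_0}^n$ belongs to $\cP$.
\end{itemize}
\end{theorem}

For the line \eqref{eq:standard} one has $T_tf=f\circ\Phi_t$. In general we regard $\cD$ as the algebra of invariants of a symmetry that need not act on $X$.

\paragraph{Euclid's postulates and flats.} It was observed in \cite{DM} that a segment joining a bounded potential to an unbounded one can not be extended to a line, and that the parallel postulate fails on Riemann surfaces. By Theorem \ref{thm:main}, a segment with an endpoint in $\cH$ extends to a line only if it is of the form \eqref{eq:standard}. The parallel postulate fails for every non-trivial line, in every dimension.

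\begin{coro}\label{cor:fifth}
Let $t\to u_t$ be a bounded weak geodesic line. If $\cP$ contains a K\"ahler potential, then $\omega_{u_t}=\Phi_t^*\omega_{u_0}$ for a one-parameter group of biholomorphisms $\Phi_t$. If $\cP$ contains all K\"ahler potentials, then $u_t=u_0+ct$ for some $c\in\R$.
\end{coro}

A \emph{flat} is an isometric copy of a Euclidean space. Flats are proposed in \cite{DM} as a way to approach the building structure envisioned by Donaldson \cite{Do}. Those that meet $\cH$ come from torus actions.

\begin{coro}\label{cor:flats}
Let $u\in\cH$ and let $K$ be the compact connected group of Hamiltonian isometries of $\omega_u$. The union of the lines of $(\mathcal E^2_\omega,d_2)$ through $u$ is isometric to the finite dimensional symmetric space $\R\times K^{\CC}/K$. The largest dimension of a flat through $u$ is $1+\operatorname{rank}K$. It equals $n+1$ if and only if $(X,\omega_u)$ is toric.
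\end{coro}

\paragraph{Outline of the argument.} Suppose that $u_0$ is K\"ahler. Linearizing Theorem \ref{thm:parallel}(iii), we find that the smooth elements of $\cD$ form a large algebra $\cA$, stable under the Laplacian. The common level sets of $\cA$ are equidistant submanifolds. The velocity $\dot u_0$ satisfies a linear system that is overdetermined where the level sets foliate $X$, so it is smooth there. An induction over the singular strata gives $\dot u_0\in C^{1,1}(X)$. At that point we have an action of $\CC$ on $X$ by bi-Lipschitz maps, and Liouville's theorem shows that it is holomorphic.

The last step is a Lipschitz version of the known argument for smooth foliations \cite{Bu,Bern22}. Algebras stable under the Laplacian, and their relation to equidistant decompositions, were studied on spheres by Lytchak--Radeschi and Mendes--Radeschi \cite{LR,MR}. We borrow this point of view, as well as Molino's use of normal homotheties \cite{Mo}, and prove what we need directly. We do not know if Theorem \ref{thm:main} remains true when $\omega_{u_0}$ is only a K\"ahler current.

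\section{Preliminaries}\label{sec:prelim}

We scale $\omega$ so that $\int_X\omega^n=1$, and put $d^c=\frac i2(\bar\partial-\partial)$, so that $dd^c=i\partial\bar\partial$. If $\omega=ig_{j\bar k}dz^j\wedge d\bar z^k$, we normalize the Riemannian metric so that
$$\nabla f=\re\big(g^{j\bar k}f_{\bar k}\partial_j\big),\qquad \Delta f=g^{j\bar k}f_{j\bar k}.$$
We freely use the Bedford--Taylor calculus for differences of bounded quasi-psh functions, including products with gradient factors. These products satisfy the chain rule and the Cauchy--Schwarz inequality. They are continuous along uniformly convergent sequences and along bounded decreasing sequences of psh functions \cite{BT82,BT87}.

\paragraph{Geodesics and their velocities.} A curve $t\to v_t$ of bounded potentials is a \emph{subgeodesic} if $v(s,x)=v_{\re s}(x)$ is $\pi^*\omega$-psh. We then write $\Omega_v:=\pi^*\omega+dd^cv$. For each $x$, the function $t\to v_t(x)$ is convex. The Monge--Amp\`ere energy
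$$I(v)=\frac1{n+1}\sum_{j=0}^n\int_Xv\,\omega_v^j\wedge\omega^{n-j}$$
is increasing and satisfies $I(v+c)=I(v)+c$. If $v\leq w$ and $I(v)=I(w)$, then $v=w$. Along a bounded subgeodesic $I$ is convex, and it is affine exactly when $\Omega_v^{n+1}=0$, that is, when the curve is a weak geodesic. Bounded weak geodesic segments are Lipschitz in $t$, uniformly on $X$. For these facts see \cite{BBGZ,Da19}.

By \cite[Theorem 1.1]{DM}, every weak geodesic line can be written as $u_t=\sup_\tau(\hat u_\tau+t\tau)$, with $\tau$ ranging over a bounded interval. Hence, if $u_0$ is bounded, then the line is bounded and
\begin{equation}\label{eq:lip}
|u_t-u_{t'}|\leq C|t-t'|,\qquad t,t'\in\R.
\end{equation}

We denote one-sided $t$-derivatives by $\dot v^\pm_t$. The first part of the next lemma is well known.

\begin{lemma}\label{lem:velocity}
\textup{(i)} If $[0,1]\ni t\to v_t$ is a bounded weak geodesic and $v_0\in\cH$, then $\int_X\dot v_0^+\omega_{v_0}^n=I(v_1)-I(v_0)$.

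\textup{(ii)} If $t\to v_t$ is a bounded line and $v_0\in\cH$, then $\dot v_0^+=\dot v_0^-$ a.e. For every $\ve>0$ there are $a,b\in C^0(X)$ with $\int_X(b-a)\omega^n<\ve$ such that $a\leq(v_t-v_0)/t\leq b$ on $X$ for all small $t\neq0$.
\end{lemma}

\begin{proof}
If $v_1\in\cH$, the geodesic is $C^1$ with bounded Laplacian \cite{Ch}, and (i) follows by differentiating $I$. In general, let $\cH\ni v_1^j\searrow v_1$. The geodesics from $v_0$ to $v_1^j$ decrease to $v_t$. Since $\dot v^+_0=\inf_{t>0}(v_t-v_0)/t$, their initial velocities decrease to $\dot v_0^+$. This proves (i).

For a line, (i) shows that $\dot v_0^-\leq\dot v_0^+$ have the same integral, so they agree a.e. For small $\delta$, the usc function $(v_\delta-v_0)/\delta$ and the lsc function $(v_0-v_{-\delta})/\delta$ are therefore close in $L^1$. Approximate the first from above by $b$ and the second from below by $a$. Convexity gives the bounds for $0<|t|\leq\delta$.
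\end{proof}

\paragraph{Monge--Amp\`ere equations.} Let $v$ be a bounded $\omega$-psh function, $f$ a bounded Borel function and $\beta>0$. The equation
\begin{equation}\label{eq:MA}
\omega_\vp^n=e^{\beta(\vp-v-f)}\omega_v^n
\end{equation}
has a unique bounded $\omega$-psh solution. It satisfies $|\vp-v|\leq\sup|f|$, and it is the unique maximizer of
\begin{equation}\label{eq:functional}
\chi\to I(\chi)-I(v)-\frac1\beta\int_Xe^{\beta(\chi-v-f)}\omega_v^n
\end{equation}
among bounded $\omega$-psh functions (see \cite{BBGZ} and \cite[Section 4]{DDL2}). When $v=0$ we denote the solution by $\vp_\beta(f)$. We need three more facts about it.
\begin{itemize}
\item[(a)] If $f$ is smooth, then $\vp_\beta(f)\in\cH$ \cite{Au,Yau}.
\item[(b)] If the $f_j$ are uniformly bounded and $f_j\to f$ in $L^2(\omega^n)$, then $\vp_\beta(f_j)\to\vp_\beta(f)$ uniformly \cite{Ko,GLZ}.
\item[(c)] If $f$ is smooth and $\beta\to\infty$, then $\vp_\beta(f)$ converges uniformly to $P(f)$, the largest $\omega$-psh function below $f$ \cite{Ber19}.
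\end{itemize}

\paragraph{Heat flow and Lipschitz flows.} We use two standard properties of the heat semigroup $e^{\tau\Delta}$ of $X$. The first is Varadhan's formula \cite{Va}: if $f\geq0$ is continuous and not identically zero, then
\begin{equation}\label{eq:varadhan}
\lim_{\tau\to0}-4\tau\log e^{\tau\Delta}f(x)=d(x,\{f>0\})^2.
\end{equation}
The second is that heat flow commutes with blow-up. Let $k\in\{0,1,2\}$ and suppose that $|w|\leq Cd(x,\cdot)^k$. If $\lambda_j\to0$ and $\lambda_j^{-k}w(\exp_x\lambda_j\xi)\to w_\infty(\xi)$ a.e.\ on $T_xX$, then for every $\tau>0$
\begin{equation}\label{eq:blowup}
\lambda_j^{-k}\big(e^{\tau\lambda_j^2\Delta}w\big)(\exp_x\lambda_j\xi)\longrightarrow e^{\tau\Delta}w_\infty(\xi)\quad\text{in }C^\infty_{\rm loc}(T_xX).
\end{equation}
Indeed, the rescaled heat kernels converge to the Euclidean one, with uniform Gaussian bounds.

Finally, the local flow $\Phi_t$ of a locally Lipschitz vector field $Z$ is locally bi-Lipschitz, and the method of characteristics applies to it. Let $\alpha_t$ be a locally bounded, weakly continuous family of functions or forms with $\partial_t\alpha_t=\Lie_Z\alpha_t+\gamma$ in the sense of distributions, where $\gamma$ is locally bounded and independent of $t$. Then
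\begin{equation}\label{eq:char}
\alpha_t=\Phi_t^*\alpha_0+\int_0^t\Phi_r^*\gamma\,dr
\end{equation}
a.e.\ on the set where the flow exists up to time $t$.

\section{Parallel lines}\label{sec:parallel}

In this section we fix a bounded line $t\to u_t$. Let $\cL$ be the set of \emph{subgeodesics} $\R\ni t\to v_t$ such that $v-u$ is bounded on $\R\times X$. Clearly $\cL$ is convex and stable under maxima and addition of constants. By \eqref{eq:lip}, it is also stable under translation in $t$. The following observation drives the whole section.

\begin{lemma}\label{lem:order}
Every $v\in\cL$ is a geodesic line, and $I(v_t)-I(u_t)$ is constant. If $v,w\in\cL$ and $v_0\leq w_0$, then $v_t\leq w_t$ for all $t$.
\end{lemma}

\begin{proof}
The function $I(v_t)-I(u_t)$ is convex and bounded on $\R$, so it is constant. Thus $I(v_t)$ is affine and $v$ is a geodesic. If $v_0\leq w_0$, then $I(\max(v_t,w_t))-I(w_t)$ is constant and vanishes at $t=0$. Hence $\max(v_t,w_t)=w_t$.
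\end{proof}

So $\cL$ is the set of parallel lines, and $v\to v_0$ is a bijection from $\cL$ to $\cP$. The lemma also shows that if a sequence in $\cP$ converges uniformly, or decreases to a bounded potential, then the corresponding lines converge in the same way. In both cases the limit belongs to $\cP$.

\begin{proof}[Proof of Theorem \ref{thm:parallel}]
We have seen that $\cP$ is convex and stable under maxima. It follows that $\cD$ is a vector space that contains the constants and is stable under maxima. For $f=c(v_0-w_0)$ with $v,w\in\cL$, define
$$T_tf:=c(v_t-w_t).$$
If $c(v_0-w_0)\leq c'(v_0'-w_0')$, we apply Lemma \ref{lem:order} to the lines $(cv+c'w')/(c+c')$ and $(c'v'+cw)/(c+c')$. This shows that $T_t$ is well defined and order preserving. It is linear, and $T_{t+t'}=T_tT_{t'}$ because $\cL$ is translation invariant.

Let $F=v-w$ with $v,w\in\cL$. For small $\ve>0$, the curve $y=\frac12(v+w)+\ve F^2$ belongs to $\cL$, since
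$$\Omega_y=\big(\tfrac12+2\ve F\big)\Omega_v+\big(\tfrac12-2\ve F\big)\Omega_w+2\ve\,dF\wedge d^cF\geq0.$$
Hence $f^2\in\cD$ and $T_t(f^2)=(T_tf)^2$ for every $f\in\cD$. This proves (i) and (ii).

Before turning to (iii), we record a consequence. If $v,w\in\cL$, then $(\Omega_v+\Omega_w)^{n+1}=0$ by Lemma \ref{lem:order}, so $\Omega_w\wedge\Omega_v^n=0$. Thus $dd^cF\wedge\Omega_v^n=0$ whenever $F(s,\cdot)=T_{\re s}f$ with $f\in\cD$. Applying this to $f^2$ as well, we get
\begin{equation}\label{eq:leafwise}
dd^cF\wedge\Omega_v^n=0,\qquad dF\wedge d^cF\wedge\Omega_v^n=0,\qquad v\in\cL.
\end{equation}

Now let $\vp_t$ be the solution of \eqref{eq:MA} with data $(u_t,T_tf)$. Let $\mathcal F_t$ be the corresponding functional \eqref{eq:functional} and let $m(t)=\mathcal F_t(\vp_t)$ be its maximum. Since $|\vp_t-u_t|\leq\sup|f|$, the function $m$ is bounded on $\R$.

Fix $a<b$, let $[a,b]\ni t\to\chi_t$ be the weak geodesic joining $\vp_a$ and $\vp_b$, and put $G=\beta(\chi-u-F)$. By \eqref{eq:leafwise},
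$$dd^c\big(e^G\Omega_u^n\big)=e^G\big(dG\wedge d^cG+\beta\,\Omega_\chi\big)\wedge\Omega_u^n\geq0.$$
Integrating over $X$, we see that the continuous function $t\to\int_Xe^{G_t}\omega_{u_t}^n$ is convex on $[a,b]$ (compare the use of fiber integrals in \cite{BB}). Since $I(\chi_t)-I(u_t)$ is affine, $t\to\mathcal F_t(\chi_t)$ is concave. It lies below $m$ and agrees with $m$ at $a$ and $b$. Therefore $m$ is concave on $\R$, and being bounded, it is constant.

It follows that $\mathcal F_t(\chi_t)=m(t)$ on $[a,b]$. By uniqueness of the maximizer, $\chi_t=\vp_t$. As $a,b$ were arbitrary, $t\to\vp_t$ belongs to $\cL$, proving (iii).
\end{proof}

\section{Invariant functions}\label{sec:invariant}

From now on $t\to u_t$ is a weak geodesic line with $u_0\in\cH$. By \eqref{eq:lip} it is bounded. Replacing $\omega$ by $\omega_{u_0}$, we assume that $u_0=0$, so that $\cP\subset\cD$.

Let $\cI$ be the closure of $\cD$ in $L^2(\omega^n)$, and set
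$$\cA:=\cI\cap C^\infty(X).$$
Since $\cD$ is a unital algebra of bounded functions, $\cI$ is the $L^2$ space of the $\sigma$-algebra it generates. Hence $\cA$ is an algebra, and the orthogonal projection $\Pi$ onto $\cI$ commutes with multiplication by elements of $\cA$.

\begin{prop}\label{prop:smooth}
\textup{(i)} The projection $\Pi$ commutes with $\Delta$. In particular, $\Delta\cA\subset\cA$ and $e^{\tau\Delta}\cI\subset\cA$ for $\tau>0$.

\textup{(ii)} We have $\cA\cap\cH\subset\cP$. In particular, $\cA\subset\cD$.

\textup{(iii)} Every $v\in\cL$ is the pointwise limit of lines $v^j\in\cL$ with $v_0^j\in\cA\cap\cH$ and $|v^j-u|\leq C$.
\end{prop}

\begin{proof}
Let $f\in\cI$ be bounded. As $\cD$ is stable under truncation, $f$ is an $L^2$ limit of uniformly bounded elements of $\cD$. Theorem \ref{thm:parallel}(iii) and fact (b) give
\begin{equation}\label{eq:inP}
\vp_\beta(f)\in\cP,\qquad\beta>0.
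\end{equation}

(i) Put $\vp=\vp_1(\ve f)$. Then $|\vp|\leq C\ve$ and $\omega_\vp^n-\omega^n=(\vp-\ve f+O(\ve^2))\omega^n$. Consequently,
\begin{equation}\label{eq:energy}
\sum_{j=0}^{n-1}\int_Xd\vp\wedge d^c\vp\wedge\omega_\vp^j\wedge\omega^{n-1-j}=\int_X\vp\,(\omega^n-\omega_\vp^n)=O(\ve^2).
\end{equation}
On the other hand,
$$\omega_\vp^n-\omega^n=\Delta\vp\,\omega^n+(dd^c\vp)^2\wedge S,\qquad S=\sum_{j=0}^{n-2}(n-1-j)\,\omega_\vp^j\wedge\omega^{n-2-j}.$$
For a smooth function $\eta$, estimate \eqref{eq:energy} gives
$$\int_X\eta\,(dd^c\vp)^2\wedge S=-\int_Xd\vp\wedge d^c\vp\wedge dd^c\eta\wedge S=O(\ve^2).$$
Thus every weak $L^2$ limit $\psi$ of $\vp_1(\ve f)/\ve$, as $\ve\to0$, solves $\Delta\psi=\psi-f$. By \eqref{eq:inP}, $\psi\in\cI$. So the bounded self-adjoint operator $(1-\Delta)^{-1}$ preserves $\cI$, and hence commutes with $\Pi$.

(ii) For $f\in\cA$, fact (c) and \eqref{eq:inP} give $P(f)\in\cP$. If $f\in\cH$, then $P(f)=f$.

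(iii) Since $\Delta v_0\geq-n$, the functions $f_j=e^{\Delta/j}v_0+n/j\in\cA$ decrease to $v_0$. Hence so do the envelopes $P(f_j)\in\cP$. By (a), (c) and \eqref{eq:inP}, each $P(f_j)$ is within $1/j$ of an element of $\cA\cap\cH$. We conclude by Lemma \ref{lem:order}.
\end{proof}

By Lemma \ref{lem:velocity} and part (ii) above, the derivatives
$$H:=\dot u_0,\qquad\dot f:=\frac d{dt}\Big|_{t=0}T_tf\quad(f\in\cA)$$
exist a.e. They are bounded elements of $\cI$. The parallel line through $v\in\cA\cap\cH$ has velocity $H_v:=H+\dot v$ at $t=0$. Let $g_v$ be the metric tensor of $\omega_v$, and define vector fields with distributional coefficients by
$$V_v:=g_v^{j\bar k}(H_v)_{\bar k}\,\partial_j,\qquad V:=V_0,\qquad Y:=J\nabla H.$$

\begin{prop}\label{prop:generator}
For all $f\in\cA$ and $v\in\cA\cap\cH$ we have $\dot f=V_vf$ as distributions. In particular, $\dot f=\langle\nabla H,\nabla f\rangle$ and $Yf=0$.
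\end{prop}

\begin{proof}
Fix $c>0$ with $w:=v+f/c\in\cH$, and let $t\to v_t,w_t$ be the parallel lines through $v$ and $w$. Let $\kappa_\delta$ be a smooth even probability density, supported in $[-\delta,\delta]$ and decreasing on $[0,\infty)$. Put
$$v^\delta_t=\int_\R v_{t+r}\,\kappa_\delta(r)\,dr,\qquad w^\delta_t=\int_\R w_{t+r}\,\kappa_\delta(r)\,dr,\qquad F^\delta=c(w^\delta-v^\delta).$$
Then $v^\delta,w^\delta\in\cL$. Their $t$-derivatives are multiples of differences of elements of $\cL$, as one sees by splitting $\kappa_\delta'$ into its positive and negative parts.

By \eqref{eq:leafwise} and the Cauchy--Schwarz inequality, $\partial F^\delta\wedge d\bar s\wedge\Omega_{v^\delta}^n=0$ on $\CC\times X$. For smooth curves $t\to F_t,y_t$ one computes
$$\partial F\wedge d\bar s\wedge\Omega_y^n=\tfrac12\,ds\wedge d\bar s\wedge\big(\dot F_t\,\omega_{y_t}^n-n\,i\partial F_t\wedge\bar\partial\dot y_t\wedge\omega_{y_t}^{n-1}\big).$$
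After an integration by parts, this gives for every $\eta\in C^\infty(X)$
\begin{equation}\label{eq:slice}
\int_X\eta\,\dot F_t^\delta\,\omega_{v_t^\delta}^n=n\int_X\dot v_t^\delta\;i\bar\partial(\eta\,\partial F_t^\delta)\wedge\omega_{v_t^\delta}^{n-1}.
\end{equation}
In more detail, we may assume that $\eta$ is supported in a chart, and mollify the local psh potentials in the $X$ variables. This commutes with $\partial_t$. Passing to the decreasing limit gives \eqref{eq:slice} as an identity of distributions in $t$. Both sides are continuous in $t$, so it holds at $t=0$.

Now let $\delta\to0$. Since $v_0^\delta\to v$ and $w_0^\delta\to w$ uniformly, each of the measures
$$\mu_\delta=\eta\,\omega_{v_0^\delta}^n,\qquad\mu_\delta=i\bar\partial(\eta\,\partial F_0^\delta)\wedge\omega_{v_0^\delta}^{n-1}$$
converges weakly to the corresponding smooth measure $\mu$ built from $v$ and $f$. Moreover,
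$$|\mu_\delta|\leq\nu_\delta:=C\big(\omega+\omega_{v_0^\delta}+\omega_{w_0^\delta}+dF_0^\delta\wedge d^cF_0^\delta\big)\wedge\omega_{v_0^\delta}^{n-1},$$
and $\nu_\delta$ also converges weakly to a smooth measure.

The function $\dot v_0^\delta$ is the average of $(v_r-v_0)/r$ against the probability density $-r\kappa_\delta'(r)$. So, with $a,b,\ve$ as in Lemma \ref{lem:velocity}(ii), we have $a\leq\dot v_0^\delta\leq b$ for small $\delta$, and
$$\limsup_{\delta\to0}\Big|\int_X(\dot v_0^\delta-a)\,d\mu_\delta\Big|\leq\lim_{\delta\to0}\int_X(b-a)\,d\nu_\delta\leq C\ve.$$
It follows that $\int_X\dot v_0^\delta\,d\mu_\delta\to\int_XH_v\,d\mu$, and the same holds for $w$. Thus \eqref{eq:slice} becomes
$$\int_X\eta\,\dot f\,\omega_v^n=n\int_XH_v\;i\bar\partial(\eta\,\partial f)\wedge\omega_v^{n-1},$$
which says that $\dot f=V_vf$. The last assertion follows by taking $v=0$ and separating real and imaginary parts.
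\end{proof}

We say that $H$ has a given regularity on an open set if it agrees a.e.\ there with a function of that regularity. Wherever $H$ is $C^{1,1}$, all parallel lines obey one linear equation.

\begin{prop}\label{prop:transport}
Suppose that $H\in C^{1,1}_{\rm loc}(G)$ for an open set $G\subset X$. Then every $v\in\cL$ satisfies
\begin{equation}\label{eq:transport}
\partial_tv_t=H+\langle\nabla H,\nabla v_t\rangle\quad\text{a.e.\ on }\R\times G.
\end{equation}
Consequently, if $\Phi_t$ is the flow of $\nabla H$ and $f\in\cD$, then $T_tf=f\circ\Phi_t$ at a.e.\ point whose trajectory stays in $G$ up to time $t$.
\end{prop}

\begin{proof}
Take $v^j$ as in Proposition \ref{prop:smooth}(iii). By convexity and Proposition \ref{prop:generator},
$$v_t^j-v_0^j\geq t\big(H+\langle\nabla H,\nabla v_0^j\rangle\big)\quad\text{a.e.\ on }G,\qquad t\in\R.$$
The potentials $v_0^j$ are uniformly bounded, so they converge to $v_0$ weakly in $W^{1,2}$. Hence the same inequality holds for $v$, and
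$$\dot v_0^-\leq H+\langle\nabla H,\nabla v_0\rangle\leq\dot v_0^+\quad\text{a.e.\ on }G.$$
By translation, this holds at every time. Since $\dot v^+=\dot v^-$ a.e.\ on $\R\times X$, we get \eqref{eq:transport}. Subtracting the equations of two lines and using \eqref{eq:char} gives the last assertion.
\end{proof}

\section{Level sets of invariant functions}\label{sec:levels}

The \emph{fiber} through $x\in X$ is the compact set
$$L_x:=\{y\in X\ |\ f(y)=f(x)\text{ for all }f\in\cA\}.$$
A set is \emph{saturated} if it is a union of fibers, and a function is \emph{basic} if it is constant on fibers. The space of fibers is compact and Hausdorff.

A continuous function belongs to $\cI$ if and only if it is basic. One direction follows from the uniform convergence $e^{\tau\Delta}f\to f$, the other from the Stone--Weierstrass theorem. Multiplying by basic cutoff functions, we see that an element of $\cI$ that is continuous on a saturated open set is basic there.

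For $f,h\in\cA$ we have
$$2\langle\nabla h,\nabla f\rangle=\Delta(hf)-h\Delta f-f\Delta h\in\cA.$$
Put $E_x:=\{\nabla f(x)\ |\ f\in\cA\}\subset T_xX$, and call $\dim E_x$ the \emph{rank} at $x$. The rank is lower semicontinuous. It is also basic, because Gram matrices of gradients are basic.

\begin{lemma}\label{lem:flows}
\textup{(i)} The gradient flow of any $h\in\cA$ preserves $\cA$, and hence the rank.

\textup{(ii)} The distance function to a non-empty closed saturated set is basic. In particular, the saturation of the ball $B(x,\ve)$ contains the $\ve$-neighborhood of $L_x$.
\end{lemma}

\begin{proof}
(i) Since $\Pi$ commutes with $\Delta$, it acts continuously on $C^\infty(X)$. By the formula above, it commutes with the vector field $\nabla h$. Let $\gamma_r$ be the flow of this field and let $f\in\cA$. Then $\Pi(f\circ\gamma_r)$ and $f\circ\gamma_r$ solve the same transport equation with the same initial value, so they are equal.

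(ii) Let $S$ be the set. Urysohn's lemma on the space of fibers gives continuous basic functions $f_j\geq0$ that are positive on $S$ and vanish outside its $1/j$-neighborhood. By \eqref{eq:varadhan}, the functions $d(\cdot,\{f_j>0\})$ are basic, and they converge to $d(\cdot,S)$. Finally, if $y\in L_x$ and $d(y,z)<\ve$, then $d(x,L_z)=d(y,L_z)<\ve$.
\end{proof}

\begin{lemma}\label{lem:fibers}
Every fiber $L$ is a smooth compact submanifold, whose components have the same dimension.
\end{lemma}

\begin{proof}
Let $\cA_L$ be the set of $f\in\cA$ whose gradient vanishes at one point of $L$. Since $|\nabla f|^2$ is basic, the gradient then vanishes on all of $L$. For $x\in L$, let $N_x\subset T_xX$ be the common kernel of the Hessians $\nabla^2f(x)$, $f\in\cA_L$, viewed as symmetric endomorphisms.

Along $L$, the Hessian of $|\nabla f|^2$ is $2(\nabla^2f)^2$. Summing finitely many such functions, we see that $N_x$ is the kernel of a single Hessian. Further, put $f_1=f$ and $f_{k+1}=\frac12\langle\nabla f,\nabla f_k\rangle$. Then $\operatorname{tr}(\nabla^2f)^k=\Delta f_k$ is constant on $L$, so the eigenvalues of $\nabla^2f$ are constant on $L$. Therefore $\ell:=\dim N_x=\min_f\dim\ker\nabla^2f(x)$ does not depend on $x\in L$.

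Choose $f\in\cA_L$ with $\ker\nabla^2f(x)=N_x$. Since $L\subset\{df=0\}$, the implicit function theorem shows that near $x$ the set $L$ is contained in an $\ell$-dimensional submanifold $\Sigma$ with $T_x\Sigma=N_x$.

We claim that every blow-up of $L$ at $x$ is all of $N_x$. Let $\lambda_j\to0$, and suppose that $\lambda_j^{-1}\exp_x^{-1}L$ converges locally in the Hausdorff sense to a set $L_\infty$. Then $0\in L_\infty\subset N_x$. For $\xi=\xi'+\xi''\in N_x\oplus N_x^\perp$ we have
$$\lambda_j^{-2}d(\exp_x\lambda_j\xi,L)^2\to D(\xi')+|\xi''|^2,\qquad D(\xi'):=d(\xi',L_\infty)^2.$$
The linear functional $h\to\operatorname{tr}_{N_x}\nabla^2h(x)$ on $\cA$ vanishes whenever $dh(x)=0$. Hence
$$|\operatorname{tr}_{N_x}\nabla^2h(x)|\leq C|dh(x)|,\qquad h\in\cA.$$
Apply this to $h_j=e^{\tau\lambda_j^2\Delta}d(\cdot,L)^2$, which belongs to $\cA$ by Lemma \ref{lem:flows}(ii). By \eqref{eq:blowup}, the right hand side is $O(\lambda_j)$, and in the limit we get $\Delta'e^{\tau\Delta'}D(0)=0$ for all $\tau>0$. Here $\Delta'$ is the Laplacian of $N_x$. Thus $e^{\tau\Delta'}D(0)=D(0)=0$. Since $D\geq0$, it follows that $D\equiv0$, proving the claim.

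Suppose that $L$ does not contain a neighborhood of $x$ in $\Sigma$. Then there is a small open ball of $\Sigma$ that is disjoint from $L$ and has a point $y\in L$ on its boundary. Every blow-up of $L$ at $y$ lies in a half-space of $T_y\Sigma$. But by the claim it is a linear space of dimension $\ell=\dim\Sigma$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:strata}
Let $L$ be a fiber of rank $m$. Near $L$, the set $M$ of points of rank at most $m$ is a smooth submanifold, and $E_x\subset T_xM$ for $x\in M$ close to $L$.
\end{lemma}

\begin{proof}
Choose $f_1,\ldots,f_m\in\cA$ whose gradients are independent along $L$, and hence near $L$. They span $E_x$ at the points of $M$ close to $L$. In particular, $E|_L$ is a smooth subbundle of the normal bundle of $L$. Near $L$, the set $M':=\exp(E|_L)$ is a submanifold of dimension $\dim L+m$.

By the two previous lemmas, $\frac12d(\cdot,L)^2$ agrees near $L$ with an element of $\cA$. Its gradient flow dilates the normal bundle. So if $\exp_y\xi\in M$ for a small normal vector $\xi$ at $y\in L$, then the whole geodesic $\exp_y\lambda\xi$, $0<\lambda\leq1$, lies in $M$. Its tangent vector lies in $E$, and hence in the span of the $\nabla f_i$. Letting $\lambda\to0$, we get $\xi\in E_y$. Thus $M\subset M'$ near $L$.

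Conversely, let $\gamma^i_r$ be the gradient flow of $f_i$. Near $L\times\{0\}$, the map
$$L\times\R^m\ni(y,r)\to\gamma^1_{r_1}\circ\cdots\circ\gamma^m_{r_m}(y)$$
is an immersion with values in $M\subset M'$. By dimension, its image contains a neighborhood of $L$ in $M'$. So $M=M'$ near $L$. The last assertion holds because all gradient flows preserve $M$.
\end{proof}

\section{Regularity of the velocity}\label{sec:regularity}

Let $O\subset X$ be the set where the rank is locally constant. It is open and dense, and it is invariant under the gradient flows of elements of $\cA$. We introduce the symmetric tensor
$$B(\xi,\zeta):=\nabla^2H(\xi,\zeta)-\nabla^2H(J\xi,J\zeta),$$
which measures the failure of $V$ to be holomorphic. The Lie derivative of the Riemannian metric along $Y$ is $-B(\cdot,J\cdot)$. For $h\in\cA$ we have $Yh=0$, so $\Lie_Ydh=0$. This can be rewritten as
\begin{equation}\label{eq:bracket}
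\langle[Y,\nabla h],\zeta\rangle=B(\nabla h,J\zeta),\qquad h\in\cA.
\end{equation}
We also use the $(0,1)$-form
$$\theta_h:=h_j\,\partial_{\bar k}V^j\,d\bar z^k,$$
whose real part is a non-zero constant multiple of $B(\nabla h,\cdot)$.

\begin{lemma}\label{lem:regular}
The function $H$ is smooth on $O$. For every $h\in\cA$ we have $\theta_h=0$ and $[Y,\nabla h]=0$ on $O$.
\end{lemma}

\begin{proof}
Let $v=\ve h$ with $\ve>0$ small. By Proposition \ref{prop:generator}, $H_v=H+\ve Vh$. Differentiating, we get $(H_v)_{\bar k}=(g_v)_{j\bar k}V^j+\ve(\theta_h)_{\bar k}$, that is,
$$W:=V_v-V=\ve\,g_v^{j\bar k}(\theta_h)_{\bar k}\,\partial_j.$$
The same proposition gives $Wf=0$ for all $f\in\cA$. Dividing by $\ve$ and letting $\ve\to0$, we obtain
\begin{equation}\label{eq:horizontal}
g^{j\bar k}f_j(\theta_h)_{\bar k}=0,\quad\text{and hence}\quad B(\nabla h,\nabla f)=0,\qquad f,h\in\cA,
\end{equation}
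as distributions on $X$. Since $(J\nabla f)H=-Yf=0$, the expression $\nabla^2H(J\nabla h,J\nabla f)$ involves only first derivatives of $H$. So \eqref{eq:horizontal} has the form
\begin{equation}\label{eq:system}
(\nabla h)(\nabla f)H=Z_{f,h}H
\end{equation}
for a smooth vector field $Z_{f,h}$.

Near a point of $O$ of rank $m$, choose a coordinate cube whose first $m$ coordinates $f_1,\ldots,f_m$ belong to $\cA$. On this cube every element of $\cA$ depends only on $f_1,\ldots,f_m$. By density the same is true of every element of $\cI$, and in particular of $H$. The matrix $\langle\nabla f_a,\nabla f_b\rangle$ is invertible. Therefore \eqref{eq:system} expresses all second derivatives of $H$ as linear combinations of its first derivatives, with smooth coefficients. Induction in Sobolev spaces shows that $H$ is smooth on $O$.

On the cube, $H$ and $H_v$ are now smooth functions of $f_1,\ldots,f_m$. Hence $WH_v=0$, and \eqref{eq:horizontal} holds with $f=H$, which means that $\theta_h(\bar V)=0$. Consequently,
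$$(g_v)_{j\bar k}W^j\overline{W^k}=(g_v)_{j\bar k}W^j\big(\overline{V_v^k}-\overline{V^k}\big)=WH_v-\ve\,\theta_h(\bar V)=0.$$
So $W=0$ and $\theta_h=0$. By \eqref{eq:bracket}, $[Y,\nabla h]=0$.
\end{proof}

These linear equations still allow $H$ to have a conical singularity along a stratum of lower rank. We will exclude this using the injectivity of $T_t$.

\begin{theorem}\label{thm:C11}
We have $H\in C^{1,1}(X)$. For every $h\in\cA$, the field $Y$ is invariant under the gradient flow of $h$, and $\theta_h=0$ a.e.
\end{theorem}

\begin{proof}
Let $X_m$ be the set of points of rank at least $m$. It is open, saturated and invariant under the gradient flows. We prove by downward induction that $H\in C^{1,1}_{\rm loc}(X_m)$, starting from $X_{2n+1}=\emptyset$.

Suppose that $H\in C^{1,1}_{\rm loc}(G)$, where $G=X_{m+1}$. By Lemma \ref{lem:regular}, $Y$ is invariant under the gradient flows on the dense set $O\cap G$, and hence on $G$ by continuity. At every point of $G$ where $Y$ is differentiable, \eqref{eq:bracket} then gives $B(\nabla h,\cdot)=0$ for all $h\in\cA$. Once the induction is complete, this proves the last two assertions of the theorem.

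Moreover, $\nabla H(x)=\lim_{\tau\to0}\nabla e^{\tau\Delta}H(x)\in E_x$ for $x\in G$. So $B(\nabla H,\cdot)=0$ a.e.\ on $G$, which yields
\begin{equation}\label{eq:speed}
\big|\nabla|Y|^2\big|=2|\nabla_YY|\quad\text{a.e.\ on }G.
\end{equation}

Let $L$ be a fiber of rank $m$. By Lemma \ref{lem:strata}, $M=X\setminus G$ is a submanifold near $L$. If its codimension $d$ is zero, then $L\subset O$ and there is nothing to prove. We assume that $d\geq1$.

\smallskip
\noindent\emph{Step 1: homogeneity.} Let $r=d(\cdot,M)$. Near $L$, the function $r^2/2$ is smooth and basic, so it agrees there with an element of $\cA$. In Fermi coordinates $(a,b)\in M\times\R^d$ we have $r=|b|$, and the gradient flow of $r^2/2$ dilates $b$. Since $Y$ is invariant under this flow,
\begin{equation}\label{eq:homog}
Y=Y'(a,b)\cdot\partial_a+Y''(a,b)\cdot\partial_b,
\end{equation}
where $Y'$ and $Y''$ are locally Lipschitz on $\{b\neq0\}$ and positively homogeneous in $b$, of degrees $0$ and $1$ respectively.

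Thus $Y$ is bounded near $L$. All first derivatives of its coefficients are bounded, except for $\partial_bY'=O(1/|b|)$. As $Y''=O(|b|)$, the field $\nabla_YY$ is bounded. By \eqref{eq:speed}, $|Y|^2$ has bounded gradient off $M$.

\smallskip
\noindent\emph{Step 2: blow-up.} Fix $x\in M$ close to $L$. For $0\neq b\in\R^d$ put
$$\xi(b):=\lim_{\lambda\to0^+}\nabla H(x,\lambda b)=-J\big(Y'(x,b)\cdot\partial_a\big).$$
We first check that $H$ is Lipschitz near $L$. This is clear from the gradient bound if $d\geq2$. If $d=1$, then $H$ is Lipschitz on each side of $M$. By \eqref{eq:blowup}, $\sqrt\tau\,\nabla e^{\tau\Delta}H(x)$ converges to a normal vector proportional to the jump of $H$ at $x$. But
\begin{equation}\label{eq:tangent}
\nabla e^{\tau\Delta}H(x)\in E_x\subset T_xM,
\end{equation}
so there is no jump.

The rescalings $\lambda^{-1}(H(x+\lambda a,\lambda b)-H(x,0))$ now converge locally uniformly to a Lipschitz function on $T_xX$ with gradient $\xi(b)$. Since this gradient is independent of $a$, the limit has the form $l(a)+k(b)$. Here $l$ is linear, and $k$ is positively homogeneous of degree one and $C^1$ away from the origin. We claim that
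\begin{equation}\label{eq:dichotomy}
k\text{ is linear},\qquad\text{or}\qquad k(b)=c|b|\ \text{ with }c\neq0.
\end{equation}

If $d=1$, then by \eqref{eq:blowup} the normal component of $\nabla e^{\tau\Delta}H(x)$ converges to $\frac12(k(1)-k(-1))$. This vanishes by \eqref{eq:tangent}, proving the claim.

If $d\geq2$, the gradient bound for $|Y|^2$ shows that $|\xi(b)|$ is constant. So $|\nabla k|$ is a constant $c_0$, and \eqref{eq:dichotomy} is an elementary case of a result of Caffarelli and Crandall \cite{CCr}. Indeed, at the extremal points of $k$ on the unit sphere the gradient is radial, so the extremal values are $\pm c_0$. If $k$ is not constant on the sphere, there are unit vectors $e_\pm$ with $k(e_\pm)=\pm c_0\neq0$. As $k$ is $c_0$-Lipschitz, $e_-=-e_+$, and
$$c_0\big(R-|b-Re_+|\big)\leq k(b)\leq c_0\big(|b+Re_+|-R\big),\qquad R>0.$$
Letting $R\to\infty$ gives $k(b)=c_0\langle b,e_+\rangle$.

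\smallskip
\noindent\emph{Step 3: the cone does not occur.} Suppose that $k(b)=c|b|$ with $c\neq0$. After reversing time if necessary, $c>0$. By \eqref{eq:homog},
\begin{equation}\label{eq:repel}
\langle\nabla H,\nabla r\rangle\geq c/2
\end{equation}
near $x$, off $M$. By Proposition \ref{prop:generator}, $r\langle\nabla H,\nabla r\rangle$ agrees near $L$ with an element of $\cI$, so it is basic off $M$. By Lemma \ref{lem:flows}(ii), \eqref{eq:repel} therefore holds on $U\setminus M$ for a neighborhood $U$ of the whole fiber $L_x$. We may assume that $\nabla H$ is bounded on $U$.

Using a function of $d(\cdot,L_x)$, choose $\chi\in\cA$ with compact support in $U$ and $\chi=1$ near $L_x$. By \eqref{eq:lip}, applied to parallel lines, $T_t\chi\to\chi$ uniformly as $t\to0$. Fix $t>0$ so small that $|T_t\chi-\chi|<1$, and that the trajectories of $\nabla H$ starting in $\operatorname{supp}\chi\setminus M$ stay in $U$ up to time $t$. By \eqref{eq:repel}, these trajectories avoid $M$ and end in $\{r\geq ct/2\}$.

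Choose $f\in\cA$, not identically zero, supported in $\{\chi=1\}\cap\{r<ct/2\}$. Proposition \ref{prop:transport} gives $T_tf=f\circ\Phi_t=0$ a.e.\ on $\operatorname{supp}\chi$. On the other hand, $f(1-\chi)=0$, so $T_tf\cdot(1-T_t\chi)=0$. This forces $T_tf=0$ on $\{\chi=0\}$. Thus $T_tf$ vanishes a.e., and hence everywhere, being a difference of quasi-psh functions. This contradicts the injectivity of $T_t$.

\smallskip
We conclude that $k$ is linear at every $x\in M$ close to $L$. So $\xi(b)$, and with it $Y'(x,b)$, is independent of $b$. By \eqref{eq:homog}, $Y$ is Lipschitz near $L$. Since $H$ is Lipschitz there as well, it is $C^{1,1}$ near $L$. This completes the induction.
\end{proof}

\section{Rigidity of lines}\label{sec:rigidity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We keep the normalization $u_0=0$. By Theorem \ref{thm:C11}, the fields $Z:=\nabla H$ and $Y=JZ$ are Lipschitz on $X$. Let $\Phi_t$ and $\Psi_\sigma$ be their flows. Proposition \ref{prop:transport} and \eqref{eq:char} give
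\begin{equation}\label{eq:formula}
v_t=v_0\circ\Phi_t+\int_0^tH\circ\Phi_r\,dr,\qquad v\in\cL.
\end{equation}
In particular, $u_t$ is given by \eqref{eq:standard}. It remains to show that $V$ is holomorphic.

First we prove that $\Phi_t^*\omega=\omega_{u_t}$. For $h\in\cA$, the identity $Yh=0$ says that $\iota_Zd^ch=0$, and the identity $\theta_h=0$ says that $\iota_Zdd^ch=d^c(Zh)$. Hence
$$\Lie_Zd^ch=d^c(Zh).$$
This extends, in the sense of distributions, to every Lipschitz $h\in\cI$, because $e^{\tau\Delta}h\to h$ in $W^{1,2}$. We apply it to $h=H\circ\Phi_t=\dot u_t$, which is a limit of difference quotients of $u$ and so belongs to $\cI$. We find that $\alpha_t=d^c\dot u_t$ solves $\partial_t\alpha_t=\Lie_Z\alpha_t$. By \eqref{eq:char}, $d^c\dot u_t=\Phi_t^*d^cH$. Since $\iota_Z\omega=d^cH$, Cartan's homotopy formula gives
$$\Phi_t^*\omega=\omega+d\int_0^t\Phi_r^*d^cH\,dr=\omega_{u_t}.$$
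Also $\Psi_\sigma^*\omega=\omega$, since $Y$ is Hamiltonian.

By Theorem \ref{thm:C11}, $\Psi_\sigma$ commutes with the gradient flows of the functions $e^{\tau\Delta}H$. These flows converge to $\Phi_t$ as $\tau\to0$, so $\Psi_\sigma$ and $\Phi_t$ commute. Therefore
$$\Phi_s:=\Phi_t\circ\Psi_\sigma,\qquad s=t+i\sigma,$$
is an action of $\CC$ on $X$ by bi-Lipschitz maps, with constants that are locally bounded in $s$. Its orbits are holomorphic curves, because $Y=JZ$. For each $s$,
\begin{equation}\label{eq:push}
(\Phi_s)_*\omega=\Phi_{-s}^*\omega=\omega_{u_{-t}}
\end{equation}
is a.e.\ a non-negative form of type $(1,1)$.

Fix a countable dense set of parameters $s$. For a.e.\ $x$, all the corresponding maps $\Phi_s$ are differentiable at $x$, and $(D\Phi_s(x))_*\omega$ is a non-negative $(1,1)$-form. Fix such a point $x$. In local coordinates, the difference quotients of $\Phi_s$ at $x$ are locally uniformly bounded holomorphic functions of $s$. By Vitali's theorem, $D\Phi_s(x)$ exists for all $s\in\CC$ and is holomorphic in $s$. It is invertible, since $\Phi_s$ is bi-Lipschitz. By continuity, $(D\Phi_s(x))_*\omega$ is a positive definite $(1,1)$-form for every $s$.

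Choose unitary coordinates on $T_xX$ and write
$$D\Phi_s(x)\xi=A(s)\xi+A'(s)\bar\xi,$$
where $A$ and $A'$ are holomorphic in $s$. The positivity just established means that $AA^*-A'A'^*>0$. Hence $A$ is invertible and $\|A^{-1}A'\|<1$. The matrix $A^{-1}A'$ does not depend on the chart used near $\Phi_s(x)$, so it is a bounded entire function of $s$. It vanishes at $s=0$, and hence identically.

Thus each $\Phi_s$ is a Lipschitz map whose differential is complex linear a.e., so it is holomorphic. It follows that $V$ is holomorphic. In particular $H$ is smooth, and it is a Killing potential.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rays}]
If $H$ is a Killing potential, the two halves of \eqref{eq:standard} are the required rays. Conversely, let $t\to u_t^\pm$ be bounded rays from $u$ with initial velocities $\pm H$. Put $u_t=u_t^+$ for $t\geq0$ and $u_t=u^-_{-t}$ for $t\leq0$. For $t,r>0$ we have
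$$\frac{u_t^+-u}t+\frac{u_r^--u}r\geq H-H=0$$
a.e., and hence everywhere. So $t\to u_t(x)$ is convex for every $x$.

Take a local potential of $\pi^*\omega+dd^cu$ and mollify it in the $X$ variables. The result is psh off $\{t=0\}$, and it is convex and locally Lipschitz in $t$. All entries of its complex Hessian are locally bounded, except for the $s\bar s$ entry, which is a positive measure. Therefore it is psh, and $t\to u_t$ is a subgeodesic on $\R$.

By Lemma \ref{lem:velocity}(i), $I(u_t)$ has slope $\int_XH\omega_u^n$ on both half-lines, so it is affine. Thus $t\to u_t$ is a weak geodesic line. By Theorem \ref{thm:main}, $H$ is a Killing potential and $u_t$ is given by \eqref{eq:standard}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fifth}]
Suppose that $\cP$ contains a K\"ahler potential, and take it as the reference point. By \eqref{eq:formula} and Theorem \ref{thm:main}, every line $v\in\cL$ satisfies $\omega_{v_t}=\Phi_t^*\omega_{v_0}$. This applies to the line we started with. If $\cH\subset\cP$, then $\cA=C^\infty(X)$, and Proposition \ref{prop:generator} gives $Y=0$. So $H$ is constant, and we conclude by \eqref{eq:formula}.
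\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flats}]
The space $(\mathcal E^2_\omega,d_2)$ is uniquely geodesic \cite{Da19}, so its metric lines are weak geodesic lines. By Theorem \ref{thm:main}, those through $u$ are the curves \eqref{eq:standard}. By the polar decomposition of $K^\CC$, their union is the set of all potentials of the metrics in the $K^\CC$-orbit of $\omega_u$. Any two points of this set are joined by a geodesic of the form \eqref{eq:standard}. So the set is an isometrically embedded copy of $\R\times K^\CC/K$, with the invariant metric given by the $L^2$ product of Killing potentials.

A flat through $u$ is a union of lines through $u$, so it lies in this symmetric space, whose rank is $1+\operatorname{rank}K$. Finally, a torus with an effective Hamiltonian action on $X$ has dimension at most $n$, with equality exactly in the toric case.
\end{proof}

\end{document}
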